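# On the Validity of Tree-to-word Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tree-to-word transducer is *valid* for a DTD if each of its outputs is a balanced word that spells a document of the DTD. We determine for every DTD whether validity of MSO definable tree-to-word transductions is decidable. It is decidable if and only if, in each class of mutually recursive labels, the number of recursive children is bounded or the content models satisfy an exchange property. The same criterion holds for single-type schemas, the usual abstraction of XML Schema. It is met by all schemas with single-occurrence content models.

## 1 Introduction

A program that prints an XML document as a string can fail in two ways. Its tags may not match, or they may match but spell a tree that the schema forbids. An output is *balanced* if it avoids the first error, and *valid* if it avoids both. For context-free sets of outputs, balancedness is decidable by work of Berstel and Boasson [6], and validity by work of Minamide and Tozawa [18]. For programs that build their output as a tree, validity is the typechecking problem, which is decidable for large classes of transducers [17]. Neither approach covers a transducer that visits its input several times and prints the two tags of a node at unrelated places.

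Earlier work on such transducers concerns balancedness. Maneth and Seidl [15] decide it for transductions definable in monadic second-order logic (MSO) with one pair of brackets. Löbel, Luttenberger and Seidl [14] allow several pairs but only two linear passes over the input, and ask about general MSO definable transductions. Baumann et al. [5] treat context-bounded multi-pushdown systems. Aiswarya et al. [1] pose the general question again for multiple context-free grammars, which generate the same languages as MSO definable transductions. We know of no earlier result on validity for this class.

Here, we determine for each DTD whether validity of MSO definable tree-to-word transductions is decidable. The answer depends on the *components* of the DTD, that is, its classes of mutually recursive labels. A component is *narrow* if its nodes can have only boundedly many children from the same component. It is *reversible* if its content models $K$ satisfy

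$$xdy,\; x'dy,\; xdy'\in K \quad\Longrightarrow\quad x'dy'\in K$$

for all labels $d$ of the component. We prove that **validity is decidable if and only if every component is narrow or reversible** (Theorem 5).

The positive side includes all DTDs whose regular expressions mention each label at most once. Expressions of this kind make up the great majority of those found in practice [8]. The boundary is already visible with one pair of brackets. One can decide whether every output node has at most two children, and whether every node has an even number of children. One cannot decide whether no node has exactly one child.

The two decidable cases need different arguments. Both use that balancedness is decidable, the question of [14], which we prove as a first step. For reversible components, a rank argument shows that the run of a validating pushdown automaton on the output is MSO definable on the input, provided that all outputs are valid. This fails for narrow components. There we show that the lowest point of every factor of the output lies among boundedly many MSO definable candidates, so that matching tags can be recognized by counting.

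Several tools are borrowed. Interpreting transducers by linear algebra follows Seidl, Maneth and Kemper [20]. The finite generation argument is the one behind the Fatou property of rational series [7]. Counting with Parikh's theorem follows Engelfriet and Maneth [12]. Our use of idempotent contexts parallels that of idempotent loops in two-way transducers [4]. The exchange property is Angluin's reversibility [3], required only after recursive labels.

Section 2 fixes the notation. Section 3 reduces validity to single components and proves the undecidability half of the classification. Section 4 gives the decision procedures. Two longer proofs are in the appendix.

## 2 Preliminaries

**Tags and trees.** Let $\mathsf A$ be a finite set of *labels*. Each label $a$ serves as an opening tag and has a closing tag $\bar a$. Some of our words also contain *internal letters*, which are not tags. The word $\rho(w)$ is obtained from $w$ by deleting the internal letters and cancelling factors $a\bar a$ as long as possible. As in [14], $w$ is *balanced* if $\rho(w)=\varepsilon$, and *well-formed* if $\rho(w)\in\mathsf A^*$. In the latter case we call $\rho(w)$ the *stack* of $w$.

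A balanced word spells a forest whose nodes are the pairs of matching tags. The *content* of a node lists, in order, the labels of its children and the internal letters directly inside it.

The word $\bar w$ is the reverse of $w$ with opening and closing tags exchanged. The *height* $\Delta(w)$ is the number of opening tags minus the number of closing tags. The *level* of a tag in $w$ is the smaller of the heights of the prefixes ending just before and just after it. In a balanced word, an opening tag matches a later closing tag iff they have the same level and all tags between them have a greater level.

**DTDs.** A *DTD* $D$ consists of a root label $a_0$ and a regular *content model* $K_a\subseteq\mathsf A^*$ for each label $a$. A node labelled $a$ is *legal* if its content is in $K_a$. A word is *valid* if it spells one tree, with root label $a_0$, whose nodes are all legal. We assume that every label occurs in some valid word. Other labels can be removed effectively, together with the contents that mention them.

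Write $a\to d$ if $d$ occurs in a word of $K_a$. The *components* of $D$ are the strongly connected components of this graph.

**Definition 1.** Let $\mathcal C$ be a component.

1. $\mathcal C$ is *narrow* if there is a bound on the number of letters from $\mathcal C$ in the words of $K_a$, for $a\in\mathcal C$.
2. $\mathcal C$ is *reversible* if, for all $a,d\in\mathcal C$ and all words $x,x',y,y'$, from $xdy,\,x'dy,\,xdy'\in K_a$ it follows that $x'dy'\in K_a$.

Equivalently, $\mathcal C$ is reversible if for fixed $a,d\in\mathcal C$ any two residuals $(xd)^{-1}K_a$ are equal or disjoint. Both properties can be tested in polynomial time when the content models are given by deterministic automata.

**Transductions and grammars.** A *grammar* is a non-deleting multiple context-free grammar [21]. Each nonterminal has a dimension, and the axiom has dimension one. A rule has the form $X\to f(X_1,\dots,X_n)$. Here $f$ is a tuple of words, one for each coordinate of $X$, over terminals and variables. There is one variable for each coordinate of each $X_i$, and each variable occurs exactly once in $f$.

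A *derivation* is a tree of rules, and it yields a tuple of words by substitution. It is *complete* if it starts at the axiom. The language $L(G)$ consists of the yields of complete derivations. A *context* is a derivation with one subtree replaced by a hole.

The output languages of MSO definable tree-to-word transductions on regular sets of trees are, effectively, the languages of grammars [11, 21]. We therefore work with grammars, and call $G$ *valid* if all words of $L(G)$ are.

A *position* of a derivation is an occurrence of a terminal in the rule at some node. The positions of a complete derivation correspond to the letters of its yield, and their order is MSO definable. We let MSO formulas on derivations speak about positions as well as nodes.

A *grid* on a product $U\times V$ is a pair of finite partitions of $U$ and $V$. Its *cells* are the products of two classes. A function on $U\times V$ is *recognizable* if it is constant on the cells of some grid. Grids chosen separately on the cells of a grid have a common refinement, so we may argue cell by cell.

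We use the following standard facts about tree automata and MSO; see [9, 12].

**Fact 2.** Let $G$ be a grammar.

- **(a)** Satisfiability of MSO formulas on complete derivations is decidable. A function $h$ on complete derivations is MSO definable if, for every nonterminal $X$, the function $(t,C)\mapsto h(C[t])$ is recognizable. Here $t$ ranges over derivations from $X$, and $C$ over the contexts that complete them.
- **(b)** Let $\varphi(p_1,\dots,p_n)$ be an MSO formula. Suppose that further MSO formulas with these parameters assign to every position a new letter or the empty word. Then one can construct a grammar whose complete derivations correspond to the tuples $(t,p_1,\dots,p_n)$ satisfying $\varphi$ and have the relabelled yields. The correspondence preserves MSO definability in both directions.
- **(c)** It is decidable whether some tuple $(t,p_1,\dots,p_n)$ satisfies both an MSO formula and a Presburger condition on the sizes of finitely many MSO definable sets of positions.

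Part (a) includes the Myhill–Nerode theorem. Part (b) is obtained by storing automaton runs in the nonterminals, and (c) then follows from Parikh's theorem. One instance of (b) is the *prefix grammar* of $G$, which chooses a position and erases everything after it.

## 3 Validity of MSO definable transductions

We first separate the components. A *$\mathcal C$-tree* is a word that spells one tree, with tags from $\mathcal C$ and with the labels outside $\mathcal C$ used as internal letters. It is valid if all its nodes are legal.

**Proposition 3.** *Given a DTD and a grammar $G$, one can either establish that $G$ is not valid, or construct for every component $\mathcal C$ a grammar $G_{\mathcal C}$ of $\mathcal C$-trees such that $G$ is valid iff all $G_{\mathcal C}$ are.*

*Proof.* By Lemma 8 in Section 4, we can check that $L(G)$ is balanced. By Lemma 12, we can then construct MSO formulas that give, for each tag, the label of the parent of its node, or say that there is none. With these we check that every output is one tree with root label $a_0$, and that $a\to d$ holds whenever an $a$-node has a $d$-child. If a check fails, $G$ is not valid.

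Now the nodes with labels in $\mathcal C$ are consecutive on every branch. Choose an opening tag from $\mathcal C$ that has no parent in $\mathcal C$. Its partner is the first later closing tag from $\mathcal C$ that has no parent in $\mathcal C$. Keep these two tags and all tags from $\mathcal C$ between them. Replace every other child of a kept node by its label, as an internal letter, and erase the rest.

This relabelling is MSO definable, so Fact 2(b) gives a grammar $G_{\mathcal C}$. Every $\mathcal C$-node of an output of $G$ appears with unchanged content in an output of $G_{\mathcal C}$, and no other nodes appear. ∎

Next we show that a single component without either property makes validity undecidable.

**Proposition 4.** *Let $D$ be a fixed DTD with a component that is neither narrow nor reversible. Then validity for $D$ is undecidable, even for deterministic two-way word transducers whose outputs are all balanced.*

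*Proof.* It is undecidable whether a two-counter machine has a run from its initial to its final state that starts and ends with both counters zero [19]. Let $\theta$ be a sequence of $n$ instructions that forms a path between these states. We use the classical device of checking the two counters in separate passes.

For each counter, cut $\theta$ at the zero tests of that counter. In each segment write $o$ for its increments and $\bar o$ for its decrements, and ignore all other instructions. Then $\theta$ is a run of the required kind iff all resulting words $v$ are balanced.

Let $W$ be the concatenation of the words $v\,\bar v\,\bar v\,v$, over all segments and both counters. The factors $v\bar v$ and $\bar vv$ have height zero, and no prefix of $W$ has height below $-n$. If every $v$ is balanced, so is $W$. Conversely, if $W$ is balanced, then all prefixes of $v$ and of $\bar v$ have nonnegative height. Since $\Delta(\bar v)=-\Delta(v)$, each $v$ is then balanced.

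Mark two tags with primes and form

$$o^n\; o'\; W\; \bar o'\; \bar o^{\,n}. \tag{1}$$

Ignoring the primes, this word is always balanced. The marked tags match each other iff $W$ is balanced. A deterministic two-way transducer computes (1) from $\theta$, so the transduction is MSO definable [10].

It remains to embed (1) into $D$. Since the component $\mathcal C$ is not narrow, pumping in a content model gives $e,g\in\mathcal C$ and words $u,s,u'$ with $u(sg)^*u'\subseteq K_e$. Since it is not reversible, there are $a,d\in\mathcal C$ with

$$xdy,\; x'dy,\; xdy'\in K_a \qquad\text{and}\qquad x'dy'\notin K_a .$$

For a word $z$ of labels, fix a forest $\langle z\rangle$ with root labels $z$ and only legal nodes. A *frame from $b$ to $b'$* is a pair of words $(\lambda,\lambda')$ such that, for every tree $\tau$ with root label $b'$, the word $\lambda\tau\lambda'$ is a tree with root label $b$ whose nodes outside $\tau$ are legal. A frame exists whenever $b'$ is reachable from $b$.

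Choose frames $(\lambda_0,\lambda_0')$ from $a_0$ to $e$, $(\lambda_1,\lambda_1')$ from $g$ to $a$, and $(\lambda_2,\lambda_2')$ from $d$ to $e$. Put

$$\mathrm{open}(z)=\langle s\rangle\,\lambda_1\,a\,\langle z\rangle\,\lambda_2\,e\,\langle u\rangle,\qquad \mathrm{close}(z)=\langle u'\rangle\,\bar e\,\lambda_2'\,\langle z\rangle\,\bar a\,\lambda_1'.$$

In (1), replace $o,o',\bar o,\bar o'$ by $\mathrm{open}(x)$, $\mathrm{open}(x')$, $\mathrm{close}(y)$, $\mathrm{close}(y')$, respectively. Enclose the result between $\lambda_0\,e\,\langle u\rangle$ and $\langle u'\rangle\,\bar e\,\lambda_0'$.

Each matching pair of (1), with the part it encloses, becomes a forest with root labels $sg$. So the output is a tree, and every displayed $e$-node has content in $u(sg)^*u'$. A pair $\mathrm{open}(z),\mathrm{close}(z')$ creates an $a$-node with content $zdz'$. All other nodes are legal by construction. Hence the output is invalid iff the marked tags match, that is, iff $\theta$ is a run of the required kind. ∎

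Theorem 17 in Section 4 decides validity of $G_{\mathcal C}$ when $\mathcal C$ is narrow or reversible. Together with the two propositions, this gives the classification.

**Theorem 5.** *Let $D$ be a DTD. Validity of MSO definable tree-to-word transductions for $D$ is decidable if and only if every component of $D$ is narrow or reversible. One algorithm works for all DTDs that satisfy this condition.*

**Example 6.** If each content model is given by a regular expression that mentions every label at most once, then for each $a,d$ there is at most one nonempty residual $(xd)^{-1}K_a$. So all components are reversible. If all content models are finite, all components are narrow.

Now take a single label, and let $K\subseteq\mathbb N_0$, with $0\in K$, be the set of permitted numbers of children. The DTD is narrow iff $K$ is finite.

Suppose that $K$ is infinite and the DTD is reversible. For $i\ge1$ and an ultimate period $m$, the residuals $K-i$ and $K-(i+m)$ intersect, so they are equal. Thus $K\setminus\{0\}$ is periodic. For positive $i,j\in K$, both $K-i$ and $K-j$ contain $0$, so $j-i$ is a multiple of the least period. Conversely, the residuals of a residue class are equal or disjoint. Validity is therefore decidable exactly when $K$ is finite or its positive elements form a full residue class.

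A *single-type schema* [16] is a DTD over a set of *types*, together with a map from types to labels. Distinct types in the same content model must have distinct labels. Its valid words are the images of the valid words over types.

**Corollary 7.** *Theorem 5 also holds for single-type schemas, with the components taken in the DTD over types.*

*Proof.* A finite automaton determines the only possible type of a node from the labels on the path leading to it. After checking balancedness, we use Lemma 12 and Fact 2(b) to replace labels by types, and reject if some node has no type. This reduces validity to the DTD over types.

Conversely, the outputs in Proposition 4 have the right root and respect the relation $\to$. So their labels determine their types, and erasing the types changes neither validity nor invalidity. ∎

## 4 Deciding whether the outputs of a component are valid

If a grammar has an invalid output, we find one by enumeration. It therefore suffices to find a checkable certificate whenever all outputs are valid. Our certificates are MSO formulas. We first show how to check a proposed description of a pushdown run. We then prove that such a description exists for reversible components. For narrow components, the certificate describes the tags of least level instead.

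### Balancedness and the stack

**Lemma 8.** *It is decidable whether all words generated by a grammar are balanced.*

The proof, in Appendix A.1, writes the stack as an integer, so that a mismatched closing tag produces a non-integer.

By a *pushdown automaton* we mean a complete deterministic visibly pushdown automaton [2]. It pushes one symbol at each opening tag, pops one at each closing tag, and does not access its stack at internal letters. Its *annotation* of a well-formed word attaches to each tag the symbol pushed or popped there. Regarding a label with its symbol as a new label, the annotated word is again well-formed. A finite automaton reading the annotated word can keep track of the state of the pushdown automaton.

**Lemma 9.** *Let $L(G)$ be balanced. If the annotation by a given pushdown automaton is MSO definable on the derivations of $G$, then defining formulas can be found effectively.*

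*Proof.* Enumerate the tuples of formulas that assign one symbol to each tag. For each, Fact 2(b) gives a grammar for the proposed annotated words. By induction along the word, the proposal is correct iff two conditions hold:

- All these words are balanced.
- The finite automaton that takes the popped symbols from the closing tags confirms the symbol at every opening tag.

The first condition is decidable by Lemma 8, and the second by Fact 2(a). ∎

To prove that annotations are definable, we use the criterion in Fact 2(a).

**Definition 10.** A *split word* on $U\times V$ is a concatenation $\alpha_1\cdots\alpha_n$ of a fixed number of word-valued functions, each of which depends on only one of the two coordinates.

The yield of $C[t]$ is a split word in $(t,C)$ once we partition the contexts by the order in which they use the coordinates of the hole. The state of a finite automaton after a split word is recognizable: partition by the transition maps of the factors. The next lemma gives the same conclusion for the stack.

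**Lemma 11.** *Let $w$ be a split word that is well-formed everywhere on $U\times V$. For every deterministic finite automaton over the labels, the state reached on the stack of $w$ is recognizable.*

*Proof.* Let $M_a$ be the $0/1$ transition matrix of the label $a$. Its eigenvalues have modulus at most one, so $\mu(a)=M_a+2I$ is invertible over $\mathbb Q$. Extend $\mu$ to a morphism by $\mu(\bar a)=\mu(a)^{-1}$, with internal letters mapped to $I$. As $w$ is well-formed, $\mu(w)=\mu(\rho(w))$ is an integer matrix. Modulo $2$, it is the transition matrix of the stack.

Each entry of $\mu(w(u,v))$ is a finite sum $\sum_i f_i(u)g_i(v)$. As $u$ varies, the corresponding functions of $v$ are integer-valued and lie in one finite-dimensional rational vector space. Evaluation at finitely many points is injective on this space, so its integer-valued members form a finitely generated abelian group. They therefore give only finitely many functions modulo $2$.

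Thus the table of states on $U\times V$ has finitely many distinct rows. It has finitely many possible entries, and hence finitely many distinct columns as well. ∎

**Lemma 12.** *Let $L(G)$ be balanced, and fix a deterministic finite automaton over the labels. One can construct MSO formulas that give, for each tag, the state reached on the labels of the proper ancestors of its node.*

*Proof.* These labels form the stack just before an opening tag, or just after a closing tag. Lemma 11 and Fact 2(a), applied to the prefix grammar, show that the state is MSO definable. It is also the annotation made by the pushdown automaton that runs the finite automaton downwards, saving its state at each opening tag and restoring it at the partner. Now apply Lemma 9. ∎

### Reversible components

The following pushdown automaton $\mathcal P$ validates $\mathcal C$-trees. Its states are the empty language and the residuals of $\mathcal C$ and of the $K_a$ with $a\in\mathcal C$. The initial state is $\mathcal C$, regarded as a language of one-letter words. In state $S$ it acts as follows.

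- At an internal letter $i$, it enters $i^{-1}S$.
- At an opening tag $d$, it pushes $d^{-1}S$ and enters $K_d$.
- At a closing tag, it pops a symbol $S'$. It enters $S'$ if $\varepsilon\in S$, and $\emptyset$ otherwise.

A $\mathcal C$-tree is valid iff the final state is $\{\varepsilon\}$. In a valid tree, the tags of a $d$-child of an $a$-node are annotated with $(xd)^{-1}K_a$, where $x$ is the part of the content preceding this child.

**Lemma 13.** *If $\mathcal C$ is reversible and $G$ generates only valid $\mathcal C$-trees, then the annotation by $\mathcal P$ is MSO definable.*

*Proof.* We prove the following claim by induction on $n$. If a split word $\alpha_1\cdots\alpha_n$ is everywhere a prefix of a valid $\mathcal C$-tree, then on each cell of some grid its annotated version is a split word.

The case $n=0$ is trivial. For the step, restrict to a cell on which the annotated version $\hat w$ of $w=\alpha_1\cdots\alpha_{n-1}$ is a split word. A finite automaton computes the state of $\mathcal P$ from $\hat w$. So we may refine the grid and assume that the state after $w$ is constant.

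By symmetry, let $\alpha=\alpha_n$ depend only on $u\in U$. For those $u$ where $\alpha$ has no unmatched closing tag, the run on $\alpha$ is already determined by $u$. On the remaining part of $U$, write

$$\alpha=\beta_0\,\bar d_1\,\beta_1\,\bar d_2\cdots\beta_{m-1}\,\bar d_m\,\gamma ,$$

where the displayed tags are the closing tags unmatched within $\alpha$. The $\beta_i$ are balanced, and $\gamma$ is well-formed. The number $m$ may depend on $u$.

Let $1\le i<m$. The parent of the node closed by $\bar d_i$ is closed by $\bar d_{i+1}$. So the symbol popped at $\bar d_i$ is a residual $(xd_i)^{-1}K_{d_{i+1}}$. Since the parent is legal, this residual contains the word of top-level labels and internal letters of $\beta_i$. By reversibility, only one residual of this form does. The popped symbol is therefore determined by $\alpha$.

Consequently the annotation $\hat\beta$ of the prefix $\beta=\beta_0\bar d_1\cdots\bar d_{m-1}\beta_{m-1}$ depends only on $u$. Then $\hat w\hat\beta$ is a well-formed split word, and the last letter of its stack contains the symbol popped at $\bar d_m$. By Lemma 11, a further refinement makes this symbol constant. Now the whole run on $\alpha$ depends only on $u$. This proves the claim.

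Apply the claim to the yields of $C[t]$ in the prefix grammar of $G$. The last letter of the annotated prefix is then recognizable, and Fact 2(a) makes it MSO definable. ∎

### Narrow components

Lemma 13 does not extend to narrow components.

**Example 14.** Let $\mathcal C=\{c\}$ and $K_c=\{\varepsilon,c,ac,ca\}$. For $i,j\ge1$, map the input $0^i1^j$ to

$$c^i\,a\,c^j\,\bar c^{\,i}\,\bar c^{\,j},$$

where the zeros produce the two blocks of length $i$ and the ones produce the two blocks of length $j$. Every output is a valid $\mathcal C$-tree. Apart from the root, only the node following $a$ is annotated with $\{\varepsilon\}$. It is closed by the $j$-th closing tag, which is produced by a zero iff $j\le i$. So the annotation is not MSO definable.

In this example, matching tags can still be recognized by comparing heights. The general obstacle to doing so is the condition on *all* tags between them. Bounded branching lets us remove it.

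**Definition 15.** A language of words over tags is *thin* if for every $\ell$ there is a number $N(\ell)$ with the following property. In every nonempty factor of one of its words, at most $N(\ell)$ tags have a level within $\ell$ of the least level in that factor.

Trees with at most $b\ge1$ children per node form a thin language. Indeed, the tags of a factor with least level $h$ belong to descendants of the one node at stack height $h$ that encloses the factor. If $h=0$, use a virtual parent of the root. The tags of level at most $h+\ell$ lie within $\ell+1$ generations below this node. So we can take $N(\ell)=2(b+\dots+b^{\ell+1})$.

**Lemma 16.** *If $L(G)$ is thin, then there are a number $N$ and an MSO formula that selects at most $N$ positions in each complete derivation, including all positions of least level.*

The proof is in Appendix A.2. It shows that a position produced in the middle of a long sequence of idempotent contexts cannot have least level. Otherwise, shrinking and rearranging the contexts would bring arbitrarily many tags close to the least level.

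We can now complete the decision procedure.

**Theorem 17.** *Given a narrow or reversible component $\mathcal C$ and a grammar $G$ of $\mathcal C$-trees, it is decidable whether $G$ is valid.*

*Proof.* Search for an invalid output. In parallel, run one of the following procedures. Each gives the correct answer if it halts, and halts if $G$ is valid.

*Reversible case.* Use Lemma 9 to search for formulas defining the annotation by $\mathcal P$. If $G$ is valid, they exist by Lemma 13. Once they are found, acceptance by $\mathcal P$ is an MSO property of derivations, and Fact 2(a) decides validity.

*Narrow case.* Let $b\ge1$ be a bound as in Definition 1. Search for a number $N$ and an MSO formula $\kappa(p,q,s)$ with two properties, for all complete derivations and positions $p<q$:

1. The formula selects at most $N$ positions $s$, all of them tags strictly between $p$ and $q$.
2. For every tag strictly between $p$ and $q$, some selected tag has a level that is no greater.

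The first property is decidable by Fact 2(a). Given the first, the second is decidable by Fact 2(c). We name the selected tags by at most $N$ parameters and express levels by counting opening and closing tags.

If $G$ is valid, such a formula exists. To see this, use Fact 2(b) to keep only the tags strictly between two chosen positions. The resulting language is thin, so Lemma 16 applies.

With $\kappa$ at hand, an opening tag $p$ matches a later closing tag $q$ iff their levels agree and the selected tags have greater levels. This is a finite disjunction of conditions of the kind allowed in Fact 2(c).

A $\mathcal C$-tree is invalid iff it contains one of two patterns:

- There are $b+1$ matching pairs in a row, separated only by internal letters.
- An opening tag $a$ is followed by at most $b$ matching pairs and then by a closing tag, with only internal letters in the gaps, and the resulting content is not in $K_a$.

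Each pattern involves boundedly many matching conditions and an MSO condition. Fact 2(c) decides whether it occurs. ∎

## 5 Conclusion

We have classified the DTDs and single-type schemas for which validity of MSO definable tree-to-word transductions is decidable. The only obstruction is a component that allows unboundedly many recursive children and also violates the exchange property.

Some bound on copying is necessary. Let $P,Q$ be polynomials with natural coefficients. Using states for their monomials, an unrestricted top-down tree-to-word transducer can map a word with letter counts $\mathbf n$ to $c^{P(\mathbf n)}\bar c^{\,Q(\mathbf n)}c^{Q(\mathbf n)}\bar c^{\,P(\mathbf n)}$. This word is balanced iff $P(\mathbf n)\ge Q(\mathbf n)$. By the undecidability of Hilbert's tenth problem, even balancedness for one pair of brackets is undecidable for these transducers; compare Kobayashi [13].

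Our procedures search for certificates, and we have obtained no complexity bounds for them. It also remains open how the classification extends to arbitrary regular tree languages, and whether more DTDs become decidable for the two-copy transducers of [14].

## A Appendix

### A.1 Proof of Lemma 8

Fact 2(c) decides whether all outputs have height zero. It remains to decide whether all are well-formed.

**Stacks as integers.** Number the labels $1,\dots,m-1$. Let $a$ act on $\mathbb Q$ by $z\mapsto mz+a$, let $\bar a$ act by $z\mapsto(z-a)/m$, and let internal letters act trivially. The *value* of a word is the result of applying its letters to $0$, from left to right.

The value of a well-formed word is the integer whose digits in base $m$ are its stack. If the next letter is $\bar a$ and the stack does not end in $a$, the next value is not an integer. So a word is well-formed iff all its prefixes have integer values. After passing to the prefix grammar, we must decide whether all outputs have integer values.

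**A linear representation.** Represent the action of a word $w$ by a $2\times2$ rational matrix $\mu(w)$. For a nonterminal $X$ of dimension $k$, put $V_X=(\mathbb Q^{2\times2})^{\otimes k}$. To a derivation $t$ from $X$ with yield $(w_1,\dots,w_k)$, assign

$$v(t)=\mu(w_1)\otimes\dots\otimes\mu(w_k)\in V_X .$$

Since each variable occurs exactly once, every rule acts multilinearly on these vectors. Every context $C$ that completes $X$ therefore gives a linear form $\lambda_C$ such that $\lambda_C(v(t))$ is the value of $C[t]$.

Let $Z_X$ be the intersection of the kernels of these forms. It is computable. First compute the spans of the vectors $v(t)$ by applying rules until the dimensions stop growing. Then compute the spans of the $\lambda_C$ in the same way from the axiom downwards, letting side arguments range over bases of the former spans.

**Saturation.** Let $H_X^n$ be the additive subgroup of $V_X/Z_X$ generated by the vectors of derivations of depth at most $n$. These are finitely generated subgroups of a rational vector space, so their equality is decidable.

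Suppose that $H_X^{n+1}=H_X^n$ for all $X$. If one argument of a rule lies in its space $Z$ and the others are vectors of derivations, then the result lies in its space $Z$ too. In a derivation of depth $n+2$, we can therefore replace the arguments of the root rule, one at a time, by integer combinations of derivations of depth at most $n$. This shows $H_X^{n+2}=H_X^{n+1}$. By induction, the groups never grow again. In particular, every output value is an integer combination of values of complete derivations of depth at most $n$.

For $n=1,2,\dots$, reject if a complete derivation of depth at most $n$ has a non-integer value. Otherwise accept if $H_X^{n+1}=H_X^n$ for all $X$. Both answers are correct, and the procedure halts if some value is not an integer.

If all values are integers, choose finitely many forms $\lambda_C$ whose kernels intersect in $Z_X$. They embed all groups $H_X^n$ into one group $\mathbb Z^r$. Ascending chains of subgroups of $\mathbb Z^r$ stabilize, so the procedure halts in this case as well. ∎

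### A.2 Proof of Lemma 16

Let $k_0\ge1$ bound the number of children in a rule. A context yields a tuple of words over tags and the variables of its hole. Its *signature* records the nonterminals at its root and its hole, and this tuple with every maximal nonempty block of tags replaced by $\bullet$. Signatures of derivations are defined likewise. There are finitely many signatures, and they are compatible with substitution. Hence the signature of the context between two nodes is MSO definable.

Call a position *$R$-deep* if it is produced by the middle one of $2R+3$ consecutive contexts along a branch, all with the same idempotent signature. This property is MSO definable. We show that only boundedly many positions are not $R$-deep, and that for large $R$ no $R$-deep position has least level. The formula selecting the positions that are not $R$-deep then proves the lemma.

**Few positions are not deep.** Mark the nodes that produce a position which is not $R$-deep. Start at the root and always descend to a child whose subtree has the most marked nodes. In one step, their number falls from $n$ to at least $(n-1)/k_0$. So if there are many marked nodes, the branch can be cut into many consecutive contexts that each contain one.

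Colour each pair of cut nodes by the signature of the context between them. If there are enough cut nodes, Ramsey's theorem gives $2R+4$ of them whose pairs all have the same colour. This signature is idempotent. The middle context contains a marked node, but all its positions are $R$-deep, a contradiction. Thus the number of marked nodes is bounded, and so is the number of their positions.

**Blocks and chains.** Fix an idempotent signature that occurs in a complete derivation. Let $\mathcal E$ be the set of contexts with this signature, and let $\phi(i)$ be the coordinate containing the variable $x_i$. Then $\phi\circ\phi=\phi$.

A coordinate $j$ outside the image of $\phi$ is a word $y_j(E)$ without variables. A coordinate $i$ in the image has the form $l_i(E)\,x_i\,r_i(E)$, where $l_i(E)$ and $r_i(E)$ contain only variables with indices outside the image. Write $[E']$ for the substitution of the words $y_j(E')$ for these variables. Coordinate $i$ of the composite $E_0E_1\cdots E_m$ begins with

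$$l_i(E_0)[E_1]\;\cdots\;l_i(E_{m-1})[E_m]$$

and ends with

$$r_i(E_{m-1})[E_m]\;\cdots\;r_i(E_0)[E_1].$$

Every tag produced by $E_j$, for $0<j<m$, lies in one of these sequences, in a factor involving $E_j$.

Fix one such sequence, and number its contexts in reading order. It has the form

$$B(E_0,E_1)\,B(E_1,E_2)\cdots B(E_{m-1},E_m). \tag{2}$$

We call $E_0,\dots,E_m$ a *chain* and the factors in (2) its *blocks*. A block $B(E,E')$ concatenates certain pieces of $E$ and of $E'$ in a fixed order. Whether it is empty depends only on the signature, and we need only consider nonempty blocks. For every chain over $\mathcal E$, the word (2) is a factor of an output, so thinness applies to it.

We prove that there is a bound $R$ such that no tag of least level in (2) has at least $R$ whole blocks on each side. Only finitely many signatures and sequences are involved, so one $R$ serves for all. An $R$-deep position has at least $R$ whole blocks on each side, and the lemma follows.

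**Step 1: all contexts drift in the same direction.** Write $\Delta(B(E,E'))=\Delta_1(E)+\Delta_2(E')$, separating the contributions of the two contexts. Put

$$\delta(E)=\Delta_1(E)+\Delta_2(E)=\Delta(B(E,E)).$$

Suppose that $\delta(E)\ge0\ge\delta(E')$ for some $E,E'\in\mathcal E$. Build a chain by appending $E$ when the sum of the drifts $\delta$ so far is at most zero, and $E'$ otherwise. These sums stay bounded, and at most four different blocks occur. We obtain arbitrarily many tags within a fixed range of levels, contradicting thinness.

So $\delta$ is positive on all of $\mathcal E$, or negative on all of it. In the negative case, replace $B(E,E')$ by $\overline{B(E',E)}$. This reverses chains, negates $\delta$ and preserves differences of levels. We may therefore assume $\delta\ge1$.

Call a chain *descending* if its last block contains a tag of least level. It now suffices to bound the length of descending chains.

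**Step 2: chains with a fixed first context have bounded dip.** The *dip* of a word is minus the least height of its prefixes. Fix $F\in\mathcal E$, and let $\mathcal W$ be the set of words of chains with at least one block that begin and end with $F$. This set is closed under concatenation, and its words have positive height. It contains $w_0=B(F,F)$. The word of any chain beginning with $F$ is a prefix of a word in $\mathcal W$.

Suppose that the dips in $\mathcal W$ are unbounded. Choose $u\in\mathcal W$ whose dip $h$ is at least that of $w_0$. Next choose $w\in\mathcal W$ with $\Delta(u)-\mathrm{dip}(w)\le-h$, and then $j\ge0$ with

$$-h\;\le\;\Delta(u)+j\,\delta(F)-\mathrm{dip}(w)\;<\;-h+\delta(F).$$

The word $u\,w_0^j\,w\in\mathcal W$ still has dip $h$. It has at least one more tag of level below $-h+\delta(F)$ than $u$ has. Repeating this extension contradicts thinness.

**Step 3: large contexts can be shrunk without increasing their drift.** Write some $E\in\mathcal E$ as $O[Q]$, where the subtree $Q$ may contain the hole. If $Q'$ has the same signature as $Q$, then $O[Q']\in\mathcal E$. Its yield differs from that of $E$ only in that the tag blocks of $Q$ are replaced by the corresponding blocks of $Q'$.

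Let $T$ be the set of occurrences of $\bullet$ in the signature of $Q$ whose tags end up in $B(E,E)$. Let $\Delta_T(Q')$ be the total height of the corresponding tag blocks of $Q'$. Then

$$\delta(O[Q'])=\delta(E)-\Delta_T(Q)+\Delta_T(Q').$$

Since the left side is positive, $\Delta_T$ is bounded below on the trees with this signature. For each of the finitely many pairs of a signature and a set $T$ that arise in this way, fix a tree minimizing $\Delta_T$. Let $n_0$ exceed the sizes of all these trees. Call a context *small* if it has fewer than $n_0$ nodes.

A context $E\in\mathcal E$ that is not small has a subtree with between $n_0$ and $k_0n_0+1$ nodes. Replace this subtree by its fixed minimizer. The result is a smaller context $E'\in\mathcal E$ with $\delta(E')\le\delta(E)$. The replacement inserts and deletes at most $\ell$ tags in total, where $\ell$ is twice the largest number of tags in a derivation or context with at most $k_0n_0+1$ nodes.

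**Step 4: descending chains are short.** There are finitely many small contexts. By Step 2, some number $M$ bounds the dips of all chains that begin with a small context.

Suppose that a descending chain with $m$ blocks exists. Choose one, $E_0,\dots,E_m$, of least total size, and write $B_j=B(E_{j-1},E_j)$. Call a block *low* if it contains a tag within $\ell$ of the least level. At most $N(\ell)$ blocks are low, and $B_m$ is one of them.

We claim that $E_j$ is small whenever $0<j<m$ and neither $B_j$ nor $B_{j+1}$ is low. Otherwise shrink $E_j$ as in Step 3, and measure all heights relative to the end of the word.

- After $B_{j+1}$, nothing changes. In particular, $B_m$ is unaffected.
- Within $B_jB_{j+1}$, the least height falls by at most $\ell$, so it stays above the least level in $B_m$.
- Before $B_j$, all heights rise by $\delta(E_j)-\delta(E_j')\ge0$.

The new chain is therefore descending and smaller, a contradiction. This proves the claim.

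Hence all but at most $2N(\ell)$ of the contexts $E_1,\dots,E_{m-1}$ are small. If $m$ is large enough, there are small contexts $E_j,E_{j'}$ with $0<j<j'<m$ and $j'-j>M+\ell+1$. Then

$$\Delta(B_{j+1}\cdots B_{j'})=\Delta_1(E_j)+\sum_{j<i<j'}\delta(E_i)+\Delta_2(E_{j'})\;\ge\; j'-j-1-\ell\;>\;M .$$

The remaining chain $E_{j'},\dots,E_m$ has dip at most $M$. So every tag of $B_m$ has a greater level than the first tag of $B_{j+1}$, and the chain is not descending. This contradiction bounds $m$ and completes the proof. ∎
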